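\documentclass[a4paper]{amsart}
\title[Stability conditions on non-algebraic manifolds]{Stability conditions on non-K\"ahler Calabi--Yau threefolds and other manifolds with few divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
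\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We construct geometric Bridgeland stability conditions on a class of
non-algebraic compact complex manifolds of arbitrary dimension.
The class contains the non-K\"ahler Calabi--Yau threefolds of Clemens
and Friedman. It also contains every compact K\"ahler manifold of
dimension at least three which is bimeromorphic to a finite quotient of
a simple non-algebraic torus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and results}
For a long time, the main route to Bridgeland stability conditions
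\cite{bri07} on a threefold was the Bogomolov--Gieseker (BG) type
inequality proposed by Bayer, Macr\`i and Toda \cite{bmt14}.
For example, Koseki \cite{kos20} followed this route for projective
threefolds with nef tangent bundles.
Li \cite{li26} has since constructed stability conditions on all smooth
complex projective varieties.

Both methods start from a polarization. However, the study of
Calabi--Yau threefolds leads beyond the projective category.
By contracting rational curves and smoothing the resulting nodes,
Clemens and Friedman obtained compact complex threefolds with trivial
canonical bundle and $b_2=0$. These are central to Reid's proposal
\cite{rei87} for connecting the moduli spaces of Calabi--Yau
threefolds. They have no K\"ahler class, and all their curves are
rationally homologous to zero. In particular, there is no class $\omega$
to insert into the usual central charge $-\int e^{-i\omega}\ch$.

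We prove that stability conditions exist on them nevertheless.
We call a stability condition \emph{geometric} if all skyscraper sheaves
$\cO_x$ are stable of the same phase.

\begin{thm}\label{intro threefold}
Every compact complex threefold containing no divisor admits a geometric
stability condition. In particular, this holds for the Calabi--Yau
threefolds of Clemens and Friedman.
\end{thm}

The method works in any dimension. It also allows divisors, and indeed
arbitrarily complicated projective subvarieties, as long as they can be
contracted to points. This gives a result on entire bimeromorphic
classes of K\"ahler manifolds.

\begin{thm}\label{intro kahler}
Let $Y$ be a connected compact complex space of dimension at least three
with quotient singularities, whose only proper subvarieties are points.
Then every compact K\"ahler manifold bimeromorphic to $Y$ admits a
geometric stability condition.
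\end{thm}

One can take for $Y$ any finite quotient of a simple non-algebraic torus
of dimension at least three. One can also take a very general
deformation of the Hilbert scheme of $m \geq 2$ points on a K3 surface.
Conjecturally, the first case accounts for all simple compact K\"ahler
manifolds of odd dimension at least three (see \cite{cam26, cdv14}).
Both theorems are consequences of Theorem \ref{main}.

Our results fall short of the existence of stability conditions on all
compact K\"ahler manifolds. Moreover, our central charges do not factor
through the Chern character in general. They take values in $\bZ[i]$,
and the support property is understood with respect to this lattice
(see also Remark \ref{support}).

\subsection{Relation to existing works}
The closest earlier results are the following.
\begin{itemize}
\item Stability conditions were constructed on generic analytic K3
surfaces by Huybrechts, Macr\`i and Stellari \cite{hms08}, and on generic
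complex tori by Meinhardt \cite{mei12}. These manifolds are K\"ahler and
have no proper subvarieties of positive dimension.
\item Projective schemes, and categories supported on the zero sections
of certain vector bundles, are treated in \cite{li26, lll26}.
We use the stability conditions on $\bP^N$ from these papers as an input.
\item Our hearts are variants of the perverse coherent sheaves of
Deligne, Arinkin--Bezrukavnikov \cite{ab10} and Kashiwara \cite{kas04}.
From \cite{ab10} we take the idea that intermediate extensions exist, and
give a heart of finite length, when the dimensions of adjacent orbits
differ by at least two.
\end{itemize}
There are two new points. The first is to use a length function as the
imaginary part of the central charge, which removes the need for a
K\"ahler class and for a BG type inequality. The second is the
construction of intermediate extensions across a projective subspace
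carrying one of Li's hearts.

\subsection{Outline of the proof}
Let $W \subset X$ be the contractible projective locus, which may be
empty. We first show that a single stability condition on $\bP^N$
induces a heart on all infinitesimal neighborhoods of $W$ at once.
We add to it the sheaves of dimension at most one supported away from
$W$.

We then enlarge this heart by induction on the dimension $d$ of
supports. For each sheaf $P$ which is simple modulo smaller supports, we
adjoin a simple object $S_P$ which is generically isomorphic to
$P[\lfloor d/2 \rfloor]$. Away from $W$, the object $S_P$ exists because
there are no subvarieties of codimension one. Along $W$, we first use a
Koszul complex to make $P$ as positive as we need.

The resulting heart is Noetherian. It has finite length modulo a Serre
subcategory on which a combination $g$ of Euler characteristics is
positive. The central charge is $-g+i\ell$, where $\ell$ is a weighted
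length in the quotient category.

\subsection{Open problems}
\begin{enumerate}
\item Does every compact K\"ahler manifold admit a stability condition?
A first step would be to allow, in Theorem \ref{main}, fibers of positive
dimension over subvarieties of positive dimension. The quotient
categories which then appear need not have hearts of finite length, and
our argument does not apply.
\item Can one define Donaldson--Thomas invariants for the stability
conditions in Theorem \ref{intro threefold}, and compare them across a
conifold transition?
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{prelim} collects the results we use and states the main
theorem. We prove it in Section \ref{proof main}.
In Section \ref{applications} we deduce Theorems \ref{intro threefold}
and \ref{intro kahler}.

\begin{NaC}
Throughout, $X$ is a connected compact complex manifold of dimension
$n \geq 1$. A \emph{subvariety} is an irreducible closed analytic subset.
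\begin{itemize}
\item $D^b(X)$ is the bounded derived category of $\cO_X$-modules with
coherent cohomology. Tensor products are derived. We use GAGA for
projective schemes without comment.
\item $\Hom^{\leq 0}(E,F):=\bigoplus_{k \leq 0}\Hom(E,F[k])$, and
similarly for $\Hom^{<0}$.
\item $\bD:=\mathbf{R}\mathcal{H}om(-,\omega_X[n])$ is the duality
functor.
\item $E * F$ is the class of objects $G$ fitting into an exact triangle
$E \to G \to F$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{prelim}

\subsection{Bridgeland stability conditions}
A \emph{stability function} on an abelian category $\cA$ is a
homomorphism $Z \colon K(\cA) \to \bC$ such that every nonzero
$E \in \cA$ satisfies $Z(E) \in \bR_{>0}e^{i\pi\phi(E)}$ with
$0<\phi(E) \leq 1$. The object $E$ is \emph{semistable}
(resp.\ \emph{stable}) if $\phi(F) \leq \phi(E)$
(resp.\ $\phi(F)<\phi(E)$) for all subobjects $0 \neq F \subsetneq E$.

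\begin{defin}
A \emph{stability condition} on a triangulated category is a pair
$(Z,\cA)$, where $\cA$ is the heart of a bounded t-structure and $Z$ is a
stability function on $\cA$, subject to two requirements.
\begin{enumerate}
\item Every object of $\cA$ has a finite filtration whose factors are
semistable with decreasing phases.
\item (Support property.) $Z$ factors through a given homomorphism
$v \colon K(\cA) \to \Lambda$ to a lattice of finite rank, and
$\|v(E)\|/|Z(E)|$ is bounded on semistable objects.
\end{enumerate}
\end{defin}

The following criterion is standard.

\begin{lem}\label{hn}
Let $\cA$ be a Noetherian heart and $Z$ a stability function on $\cA$
with values in $\bZ[i]$. Then $(Z,\cA)$ is a stability condition with
respect to $v=Z$ and $\Lambda=\bZ[i]$.
\end{lem}
\begin{proof}
The support property is clear. By \cite[Proposition 2.4]{bri07} and the
Noetherian property, it suffices to exclude an infinite chain
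$E_1 \supset E_2 \supset \cdots$ with strictly increasing phases.
In such a chain $\Im Z(E_j)$ is eventually constant. Then $E_j/E_{j+1}$
has phase $1$, so $\phi(E_{j+1}) \leq \phi(E_j)$, a contradiction.
\end{proof}

\subsection{Stability conditions on projective spaces}
For a stability condition with heart $\cB$, we write $\cP(>0)$ for the
extension closure of the categories $\cB[k]$ with $k \geq 0$.

\begin{thm}[\cite{li26, lll26}]\label{li}
For all integers $N \geq 1$ and $b \geq 0$, there is a stability
condition $\tau=(Z_\tau,\cB)$ on $D^b(\bP^N)$ with the following
properties.
\begin{enumerate}
\item $Z_\tau$ takes values in $\bQ[i]$. All skyscraper sheaves are
stable objects of $\cB$, with $Z_\tau(\cO_x)=-1$.
\item $\cP(>0) \otimes \cO(-j)[1] \subset \cP(>0)$ for $0 \leq j \leq b$.
\item $\cO(a) \in \cB$ and $\cO(-a)[N-1] \in \cB$ for all $a \gg 0$.
\item $\cB$ is Noetherian, and its objects have cohomology sheaves only
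in degrees $-N,\dots,0$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem 6.3]{li26} and \cite[Section 4 and Theorem 5.6]{lll26},
there is a continuous family of geometric stability conditions $\tau_z$,
indexed by $\Im z>0$. The central charge of $\tau_z$ is
$-\int e^{-zH}\ch$, where $H$ is the hyperplane class, and points have
phase $1$. Property (2) holds for a suitable $z \in \bQ[i]$ with large
imaginary part, by \cite[Lemma 2.2 and Corollary 6.4]{li26}.
We let $\tau$ be this $\tau_z$. Then (1) holds, and (4) follows from
\cite[Proposition 5.0.1]{ap06} and \cite[Lemma 2.11]{flz22}.

By construction, $\tau_z$-semistability is tested after pulling back to a
power of an elliptic curve, where line bundles are stable
(\cite{flz22}, \cite[Section 4]{lll26}). Thus $\cO(a)$ is semistable for
all $z$ and all $a \in \bZ$. By continuity, its phase is
\[
1+\frac{N}{\pi}\arg(a-z)+2c, \qquad -\pi<\arg(a-z)<0,
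\]
for an integer $c$ independent of $z$. The nonzero morphisms
$\cO(a) \to \cO_x$ and $\cO_x \to \cO(a)[N]$ force this phase to lie in
$[1-N,1]$ for every $z$. Hence $c=0$, and (3) follows by letting
$a \to \pm\infty$.
\end{proof}

\subsection{Duality and localization}
If $F$ is a coherent sheaf on $X$ with $\dim \Supp F \leq d$, we put
$F^D:=\mathcal{E}xt^{n-d}(F,\omega_X)$. The value of $d$ will be clear
from the context. The sheaf $F^D$ is zero or pure of dimension $d$, and
its support is the $d$-dimensional part of $\Supp F$. The complex $\bD F$
lies in degrees $\geq -d$, and the natural morphism
\begin{equation}\label{dual}
F^D[d] \longrightarrow \bD F
\end{equation}
has a cone with support of dimension less than $d$.

Let $\mathcal{S} \subset \Coh(X)$ be a Serre subcategory, and let
$\cD_{\mathcal{S}} \subset D^b(X)$ consist of the complexes with
cohomology in $\mathcal{S}$. The standard t-structure descends to
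$D^b(X)/\cD_{\mathcal{S}}$, with heart $\Coh(X)/\mathcal{S}$
(see \cite[Section 3]{cr17}). In particular, for sheaves $F$ and $G$,
\begin{equation}\label{verdier}
\Hom_{D^b(X)/\cD_{\mathcal{S}}}(F,G[k])=
\begin{cases}
0 & (k<0), \\
\Hom_{\Coh(X)/\mathcal{S}}(F,G) & (k=0).
\end{cases}
\end{equation}

\subsection{Manifolds with few divisors}

\begin{defin}\label{contractible}
A closed analytic subset $W \subset X$ is \emph{projectively
contractible} if there are a holomorphic map $f \colon X \to Y$ to a
compact complex space, an $f$-ample line bundle $L$ on $X$, and a finite
set $\Sigma \subset Y$, such that $W=f^{-1}(\Sigma)$ and $f$ is finite
over $Y \setminus \Sigma$.
\end{defin}

The empty set is projectively contractible. Recall that a line bundle is
$f$-ample if and only if it is ample on each fiber. Over small
neighborhoods of $\Sigma$, we will use the relative versions of Serre's
generation and vanishing theorems (\cite[Chapter IV, Section 2]{bs76}).

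Our main result is the following.

\begin{thm}\label{main}
Let $W \subset X$ be projectively contractible. Assume that every
subvariety $Z \subset X$ not contained in $W$ satisfies the following
conditions.
\begin{itemize}
\item[(A)] If $\dim Z \geq 2$, then every subvariety of codimension one
in $Z$ is contained in $W$.
\item[(B)] If $Z$ meets $W$, then $\dim Z \geq 3$.
\end{itemize}
Then $D^b(X)$ admits a geometric stability condition.
\end{thm}

The manifold $X$ need not be K\"ahler, and it may be covered by curves.
At the other extreme, the case $W=X$ is Li's theorem.

\section{Proof of Theorem \ref{main}}\label{proof main}

\subsection{Adjoining simple objects to a heart}
The next lemma is a relative version of the construction of hearts from
Ext-exceptional collections (cf.\ \cite[Lemma 3.14]{mac07}) or from
simple-minded collections.

\begin{lem}\label{glue}
Let $\cD$ be a $\bC$-linear triangulated category, $\cD' \subset \cD$ a
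thick subcategory, and $\cA'$ the heart of a bounded t-structure on
$\cD'$. Let $\{S_\alpha\}$ be a set of objects which, together with
$\cD'$, generates $\cD$ under shifts and cones. Assume that
\begin{enumerate}
\item $\Hom^{\leq 0}(S_\alpha,\cA')=0=\Hom^{\leq 0}(\cA',S_\alpha)$;
\item $\Hom^{\leq 0}(S_\alpha,S_\beta)=0$ for $\alpha \neq \beta$, and
$\Hom^{\leq 0}(S_\alpha,S_\alpha)=\bC \cdot \mathrm{id} \neq 0$.
\end{enumerate}
Then the extension closure $\cA$ of $\cA'$ and the $S_\alpha$ is the
heart of a bounded t-structure on $\cD$. The $S_\alpha$ are simple in
$\cA$, and $\cA'$ is a Serre subcategory of $\cA$.
\end{lem}
\begin{proof}
By a \emph{generator} we mean an object of $\cA'$ or one of the
$S_\alpha$. Clearly $\Hom^{<0}(\cA,\cA)=0$, and every object of $\cD$
lies in some $G_1[k_1] * \cdots * G_r[k_r]$ with generators $G_j$.

Suppose that $k_j<k_{j+1}$. An object of $G_j[k_j] * G_{j+1}[k_{j+1}]$ is
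the cone of a morphism $u \colon G_{j+1}[k_{j+1}-1] \to G_j[k_j]$.
If $u=0$, we can exchange the two factors. Otherwise $k_{j+1}=k_j+1$, and
there are two cases. Either $u$ is an isomorphism and its cone is zero,
or both generators lie in $\cA'$ and the cone lies in
$(\Ker u)[k_j+1] * (\Coker u)[k_j]$.
In every case we may interchange $k_j$ and $k_{j+1}$, after changing the
two generators. Finitely many such steps give
$k_1 \geq \cdots \geq k_r$. Hence $\cA$ is a heart by
\cite[Lemma 3.2]{bri07}.

Every nonzero subobject of $S_\alpha$ contains a nonzero generator.
By (1) and (2), this generator maps isomorphically onto $S_\alpha$.
So $S_\alpha$ is simple.

The inclusion $\cD' \subset \cD$ is t-exact, so $\cA \cap \cD'=\cA'$.
Let $E$ be a nonzero subobject in $\cA$ of some $T \in \cA'$, and let
$G \subset E$ be the first nonzero step in a filtration of $E$ by
generators. By (1) we have $G \in \cA'$, and hence $T/G \in \cA'$.
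Induction on the length of the filtration, applied to $E/G \subset T/G$,
gives $E \in \cA'$. Then $T/E \in \cA'$ as well.
\end{proof}

\subsection{The projective locus}
In this subsection we assume $W \neq \emptyset$, and we take
$f$, $L$, $\Sigma$ as in Definition \ref{contractible}.
Let $I \subset \cO_X$ be the ideal generated by the ideal of $\Sigma$,
and let $W_m$ be the subspace defined by $I^m$.

After replacing $L$ by a power, we find a Stein neighborhood $V$ of
$\Sigma$ such that $U:=f^{-1}(V)$ has the following properties.
\begin{itemize}
\item The ideal $I|_U$ is generated by functions $t_1,\dots,t_r$ on $V$.
\item There is a holomorphic map $\pi \colon U \to \bP^N$, with
$N \geq 1$ and $\pi^*\cO(1) \cong L|_U$, which restricts to a closed
embedding of $W_1$.
\end{itemize}
Each $W_m$ is finite over $\bP^N$, hence projective.
Let $\cD_W \subset D^b(X)$ be the subcategory of complexes supported on
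$W$. The functor $\pi_* \colon \cD_W \to D^b(\bP^N)$ is exact for the
standard t-structures and kills no nonzero object.

\begin{prop}\label{heartW}
There is a stability condition $\tau=(Z_\tau,\cB)$ as in
Theorem \ref{li} such that
\[
\cA_W:=\{T \in \cD_W : \pi_*T \in \cB\}
\]
is the heart of a bounded t-structure on $\cD_W$. This heart is
Noetherian.
\end{prop}
\begin{proof}
We follow the proof of \cite[Theorem 6.5]{li26}, taking care to choose
$\tau$ independently of $m$.

The graded algebra $\bigoplus_j \pi_*(I^j/I^{j+1})$ is a quotient of
$\cO_{\bP^N}[t_1,\dots,t_r]$. It is therefore the sheaf associated with a
bigraded quotient ring of $R=\bC[x_0,\dots,x_N,t_1,\dots,t_r]$.
Take a minimal bigraded free resolution of this quotient. It is finite,
and its zeroth term is $R$. Let $b$ be the largest $x$-degree of a
generator occurring in it. Taking the part of $t$-degree $j$, we obtain
for every $j$ an exact sequence
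\[
0 \to F_s \to \cdots \to F_1 \to F_0 \to \pi_*(I^j/I^{j+1}) \to 0.
\]
Here $F_0$ is a trivial bundle, and each $F_k$ is a direct sum of line
bundles $\cO(-c)$ with $0 \leq c \leq b$.

Choose $\tau$ for this $b$. By Theorem \ref{li} (2), tensoring with
$F_k[k]$ preserves $\cP(>0)$ for every $k \geq 0$. Hence tensoring with
$\pi_*\cO_{W_m}$ preserves $\cP(>0)$ for every $m$. For the finite
morphism $W_m \to \bP^N$, this is the hypothesis of Polishchuk's theorem
on induced t-structures (\cite[Theorem 2.1.7]{pol07}; see also
\cite[Appendix A]{lll26}). It yields a bounded t-structure on $D^b(W_m)$
with heart $\{T : \pi_*T \in \cB\}$. The push-forward functors
$D^b(W_m) \to D^b(W_{m+1})$ are t-exact.

To obtain the t-structure on $\cD_W$, it remains to check that
$\varinjlim_m D^b(W_m) \to \cD_W$ is an equivalence.
Let $F$ and $G$ be coherent sheaves on some $W_{m_0}$.
For $m \geq m_0$ we have
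\[
\Ext^k_X(F,G)=\Hom_{W_m}
\bigl(F,\mathbf{R}\mathcal{H}om_X(\cO_{W_m},G)[k]\bigr).
\]
For $j>0$, the direct system $\mathcal{E}xt^j_X(\cO_{W_m},G)$ has limit
zero. Indeed, the stalks of the limit are higher local cohomology modules
of $I$-torsion modules over Noetherian rings. By coherence and
compactness, each term of the system maps to zero in a later term.
Therefore
\[
\varinjlim_m \Ext^k_{W_m}(F,G)=\Ext^k_X(F,G),
\]
and the functor is fully faithful by d\'evissage. It is essentially
surjective because every coherent sheaf supported on $W$ is killed by a
power of $I$.

Finally, $\pi_* \colon \cA_W \to \cB$ is exact and kills no nonzero
object. Since $\cB$ is Noetherian, so is $\cA_W$.
\end{proof}

Next we modify sheaves along $W$. Fix $m>0$. The coherent sheaf
$f_*L^{-m}$ is generated by finitely many sections near $\Sigma$.
Since $f$ is finite away from $\Sigma$, they give sections of $L^{-m}$ on
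a neighborhood of $W$ whose common zeros lie in $W$. Their Koszul complex
has cohomology supported on $W$, so it extends by zero to an object
$C_m \in \cD_W$. We define $K_m \in D^b(X)$ by the exact triangle
\[
K_m \to \cO_X \to C_m.
\]
The morphism $K_m \to \cO_X$ is an isomorphism away from $W$.
Near $W$, the object $K_m$ is a bounded complex in degrees $\leq 0$,
whose term of degree $1-j$ is a direct sum of copies of $L^{jm}$.

\begin{lem}\label{koszul}
Let $F$ be a coherent sheaf on $X$. If $m$ is sufficiently large, then
\[
\Hom^{\leq 0}\bigl(F \otimes K_m[p],\cA_W\bigr)=0
\quad \text{and} \quad
\Hom^{\leq 0}\bigl(\cA_W,\bD(F \otimes K_m[q])\bigr)=0
\]
for all $p \geq 1$ and $q \geq 2$.
\end{lem}
\begin{proof}
Choose $a_0$ such that Theorem \ref{li} (3) holds for $a \geq a_0$, and
put $s=N+n$. On a neighborhood of $W$ there is an exact sequence of
coherent sheaves
\[
0 \to F' \to F_s \to \cdots \to F_0 \to F \to 0,
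\]
where each $F_j$ is a finite direct sum of powers of $L$.
Consequently, for large $m$, the restriction of $F \otimes K_m$ to some
neighborhood of $W$ is an iterated extension of objects of two types:
\begin{itemize}
\item[(a)] $L^a[j]$, with $a \geq a_0$ and $j \geq 0$;
\item[(b)] $G[j]$, with $G$ a coherent sheaf and $j>s$.
\end{itemize}
Let $T \in \cA_W$ and $k \leq 0$. Since $T$ is supported on $W$, both
vanishings can be checked on this neighborhood. Note that $T$ has
cohomology sheaves only in degrees $-N,\dots,0$.

For the first vanishing, an object of type (a) contributes
\[
\Hom(L^a[j+p],T[k])=\Hom_{\bP^N}(\cO(a),\pi_*T[k-j-p]).
\]
This is a negative Ext group between objects of $\cB$, so it is zero.
An object of type (b) contributes nothing, since $j>N$.

For the second vanishing, Serre duality gives
\[
\Hom\bigl(T,\bD(F \otimes K_m[q])[k]\bigr)
\cong H^{q-k}(X,T \otimes F \otimes K_m)^\vee.
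\]
An object of type (a) contributes $H^h(\bP^N,\pi_*T(a))$, where
$h=q-k+j \geq 2$. This space is dual to
\[
\Hom_{\bP^N}\bigl(\pi_*T,(\cO(-a-N-1)[N-1])[1-h]\bigr),
\]
which is again a negative Ext group between objects of $\cB$.
For type (b), the complex $T \otimes G[j]$ has coherent cohomology
sheaves, supported on $W$ and lying in degrees $<-n$. Thus it has no
hypercohomology in nonnegative degrees.
\end{proof}

If $W=\emptyset$, we put $\cD_W=\cA_W=0$ and $K_m=\cO_X$.

\subsection{Intermediate extensions}
For $d \geq 1$, let $\Coh_d \subset \Coh(X)$ be the Serre subcategory of
sheaves whose support is contained in the union of $W$ and a closed
analytic subset of dimension at most $d$. Let $\cD_d \subset D^b(X)$ be
the corresponding thick subcategory. It is preserved by $\bD$, and
$\cD_n=D^b(X)$.

Let $\cA_c$ be the category of coherent sheaves whose support has
dimension at most one and is disjoint from $W$. By (B), the category
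$\cD_1$ is the direct sum of $\cD_W$ and the category of complexes with
cohomology in $\cA_c$. Hence
\[
\cA_1:=\cA_W \oplus \cA_c
\]
is the heart of a bounded t-structure on $\cD_1$. It is Noetherian, by
Proposition \ref{heartW} and the compactness of $X$.

Let $d \geq 2$. The category $\Coh_d/\Coh_{d-1}$ has finite length, as one
sees by adding the multiplicities along the $d$-dimensional subvarieties
not contained in $W$. Choose a set $\Irr_d$ of sheaves representing the
isomorphism classes of its simple objects. We may assume that the support
of each $P \in \Irr_d$ is a single $d$-dimensional subvariety
$Z \not\subset W$. Indeed, if $Z$ is such a component of the support, we
can replace $P$ by $P/I_ZP$. We put
\[
p(d):=\lfloor d/2 \rfloor, \qquad q(d):=d-p(d)=\lceil d/2 \rceil.
\]

\begin{prop}\label{ic}
For $2 \leq d \leq n$, there are objects $S_P \in \cD_d$, indexed by
$P \in \Irr_d$, and a heart $\cA_d$ of a bounded t-structure on $\cD_d$,
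with the following properties.
\begin{enumerate}
\item $S_P \cong P[p(d)]$ in $D^b(X)/\cD_{d-1}$.
\item $\Hom^{\leq 0}(S_P,\cA_{d-1})=0=\Hom^{\leq 0}(\cA_{d-1},S_P)$.
\item $\cA_d$ is the extension closure of $\cA_{d-1}$ and the $S_P$.
The $S_P$ are simple in $\cA_d$, and $\cA_{d-1}$ is a Serre subcategory.
\end{enumerate}
\end{prop}

The following observation allows us to test vanishing in a quotient
category.

\begin{lem}\label{inject}
Let $\cA_e$ be the heart of a bounded t-structure on $\cD_e$.
Suppose that $E,F \in D^b(X)$ satisfy
$\Hom^{\leq 0}(E,\cA_e)=0=\Hom^{\leq 0}(\cA_e,F)$. Then the map
\[
\Hom^{\leq 0}(E,F) \to \Hom^{\leq 0}_{D^b(X)/\cD_e}(E,F)
\]
is injective.
\end{lem}
\begin{proof}
A morphism $E \to F[k]$ in the kernel factors through an object
$T \in \cD_e$. We truncate $T$ with respect to $\cA_e$.
The first vanishing shows that $E \to T$ factors through
$\tau^{\leq -1}T$. The second shows that $\Hom(\tau^{\leq -1}T,F[k])=0$
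for $k \leq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ic}]
We use induction on $d$. Fix $P \in \Irr_d$ with support $Z$, and take
$m$ so large that Lemma \ref{koszul} applies to both $P$ and $P^D$.
Define
\[
A:=P \otimes K_m[p(d)], \qquad B:=\bD\bigl(P^D \otimes K_m[q(d)]\bigr).
\]
The morphism $K_m \to \cO_X$ and the dual of \eqref{dual} give morphisms
\begin{equation}\label{chain}
A \to P[p(d)] \to \bD\bigl(P^D[q(d)]\bigr) \to B.
\end{equation}
The cones of the first and third arrows lie in $\cD_W$, and the cone of
the second lies in $\cD_{d-1}$. We claim that
\begin{equation}\label{claim}
\Hom^{\leq 0}(A,\cA_e)=0=\Hom^{\leq 0}(\cA_e,B)
\qquad (1 \leq e \leq d-1).
\end{equation}

\emph{Step 1: the case $e=1$.}
If $Z$ is disjoint from $W$, the vanishings against $\cA_W$ hold because
the supports are disjoint. Otherwise $d \geq 3$ by (B). Then
$p(d) \geq 1$ and $q(d) \geq 2$, so they follow from Lemma \ref{koszul}.

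Now let $T \in \cA_c$ and $k \leq 0$. As $T$ is supported away from $W$,
we have
\[
\Hom(A,T[k])=\Hom(P[p(d)],T[k])=0
\]
and
\[
\Hom(T,B[k])=\Hom\bigl(P^D[q(d)],(\bD T)[k]\bigr).
\]
Since $\bD T$ lies in degrees $\geq -1$, the last group can be nonzero
only if $d=2$ and $k=0$. In that case it equals $\Hom(P^D,T^D)$, where
$T^D$ is zero or pure of dimension one. A nonzero element would produce a
curve in the surface $Z$ disjoint from $W$. This contradicts (A).

\emph{Step 2: the case $2 \leq e \leq d-1$.}
Assume \eqref{claim} for $e-1$. It suffices to test $A$ and $B$ against
the objects $S_Q$ with $Q \in \Irr_e$. By Lemma \ref{inject}, we may
compute in $D^b(X)/\cD_{e-1}$. There, \eqref{dual} and duality give
\begin{align*}
\Hom(A,S_Q[k]) &= \Hom\bigl(P,Q[p(e)-p(d)+k]\bigr), \\
\Hom(S_Q,B[k]) &= \Hom\bigl(P^D,Q^D[q(e)-q(d)+k]\bigr).
\end{align*}
For $k \leq 0$, both shifts are nonpositive. Either of them can be zero
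only if $k=0$ and $e=d-1$. By \eqref{verdier}, we need only consider
morphisms $P \to Q$ and $P^D \to Q^D$ in $\Coh(X)/\Coh_{e-1}$ with
$e=d-1$.

In this case (A) shows that $\Supp Q \not\subset Z$, so
$Z \cap \Supp Q$ has dimension less than $e$. Any common subquotient of
$P$ and $Q$, or of $P^D$ and $Q^D$, therefore lies in $\Coh_{e-1}$.
Hence these morphisms vanish. This proves \eqref{claim}.

\emph{Step 3: construction of $S_P$.}
Let $T \in \cD_{d-1}$ be the cone of the composite $A \to B$ in
\eqref{chain}. We truncate $T$ with respect to $\cA_{d-1}$, and we define
$S_P[1]$ to be the cone of $B \to \tau^{\geq 0}T$.
The octahedral axiom gives exact triangles
\[
A \to S_P \to \tau^{\leq -1}T, \qquad
(\tau^{\geq 0}T)[-1] \to S_P \to B.
\]
Property (1) is clear. By \eqref{claim}, the first triangle gives
$\Hom^{\leq 0}(S_P,\cA_{d-1})=0$, and the second gives
$\Hom^{\leq 0}(\cA_{d-1},S_P)=0$. This is (2).

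\emph{Step 4: construction of $\cA_d$.}
By Lemma \ref{inject} and \eqref{verdier}, the group
$\Hom^{\leq 0}(S_P,S_{P'})$ is concentrated in degree zero and embeds
into $\Hom_{\Coh_d/\Coh_{d-1}}(P,P')$. It is thus zero for $P \neq P'$.
The finite-dimensional $\bC$-algebra $\End(S_P)$ embeds into a division
ring, so it equals $\bC$.

By \eqref{chain} and Step 3, the triangulated subcategory generated by
$\cD_{d-1}$ and the $S_P$ contains every $P \in \Irr_d$. Since
$\Coh_d/\Coh_{d-1}$ has finite length, this subcategory is $\cD_d$.
Lemma \ref{glue} now gives (3).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cA:=\cA_n$. By Proposition \ref{ic}, the category $\cA_1$ is a
Serre subcategory of $\cA$, and all the $S_P$ are simple in $\cA$.
Every object of $\cA$ has a finite filtration whose factors lie in
$\cA_1$ or are among the $S_P$. Hence $\cA$ is Noetherian.

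We first define the real part of the central charge. If $W=\emptyset$, we
put $M=1$ and $g(E)=\chi(X,E)$. Otherwise, choose an integer $M>0$ such
that $MZ_\tau$ takes values in $\bZ[i]$. The functions
$F \mapsto \chi(F(j))$, for $0 \leq j \leq N$, form a basis of
$\Hom(K(\bP^N),\bZ)$. So there are integers $c_j$ with
$-M\,\Re Z_\tau(F)=\sum_j c_j\chi(F(j))$. We put
\[
g(E):=\sum_{j=0}^N c_j\,\chi(X,E \otimes L^j) \qquad (E \in D^b(X)).
\]
Then $g(T)=-M\,\Re Z_\tau(\pi_*T)$ for $T \in \cD_W$, and
$g(\cO_x)=\sum_j c_j=M$ for every $x \in X$.

Let $\cA_0 \subset \cA_1$ consist of the objects $T \oplus T'$ such that
$T \in \cA_W$ satisfies $\Im Z_\tau(\pi_*T)=0$ and $T' \in \cA_c$ has
finite support. This is a Serre subcategory of $\cA$, and $g$ is positive
on its nonzero objects.

The quotient $\cA_1/\cA_0$ has finite length. Indeed, consider the
function $M\,\Im Z_\tau \circ \pi_*$ on $\cA_W$, and the total
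multiplicity along curves on $\cA_c$. Both are additive, take nonnegative
integer values, and vanish exactly on the objects belonging to $\cA_0$.
It follows that $\cA/\cA_0$ has finite length too.

We assign a positive integer to each simple object of $\cA/\cA_0$, as
follows. If it is represented by $T \in \cA_W$, we take
$M\,\Im Z_\tau(\pi_*T)$. Otherwise we take $1$. By the Jordan--H\"older
theorem, summing over composition factors defines a homomorphism
$\ell \colon K(\cA) \to \bZ$. It is nonnegative on $\cA$, vanishes exactly
on $\cA_0$, and agrees with $M\,\Im Z_\tau \circ \pi_*$ on $\cA_W$.
Therefore
\[
Z_X:=-g+i\ell
\]
is a stability function on $\cA$ with values in $\bZ[i]$.
By Lemma \ref{hn}, the pair $(Z_X,\cA)$ is a stability condition.

Every $\cO_x$ lies in $\cA_0$, and so has phase $1$. If $x \notin W$, it
is simple in $\cA_c$. If $x \in W$, then $\pi_*\cO_x$ is stable of phase
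$1$, hence simple in $\cB$, and so $\cO_x$ is simple in $\cA_W$.
In both cases $\cO_x$ is simple in $\cA$. Thus $(Z_X,\cA)$ is geometric.
\end{proof}

\begin{rmk}\label{support}
The weights $1$ in the definition of $\ell$ can be replaced by arbitrary
positive integers. Suppose that $W=\emptyset$, and fix a norm on
$H^*(X,\bR)$. Give each simple object $S$ of $\cA/\cA_0$ a weight at least
$\|\ch_{<n}(S)\|$. Then $\|\ch_{<n}(E)\| \leq \ell(E)$ for all
$E \in \cA$. Since $g=\chi$, the Riemann--Roch theorem gives
$\|\ch(E)\| \leq C|Z_X(E)|$ for a constant $C$. So the support property
holds with respect to the larger lattice defined by $v=(\ch,\ell)$.
\end{rmk}

\section{Proof of Theorems \ref{intro threefold} and \ref{intro kahler}}
\label{applications}

\subsection{Threefolds without divisors}
We recall the construction of Clemens and Friedman
(see \cite{fri86, fri19, tia92}). Let $\widehat{X}$ be a simply connected
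projective Calabi--Yau threefold. Let $C_1,\dots,C_r$ be disjoint smooth
rational curves in $\widehat{X}$ with normal bundle
$\cO(-1)^{\oplus 2}$. Assume that their classes span
$H_2(\widehat{X},\bQ)$ and satisfy a linear relation in which all
coefficients are nonzero. Contracting the $C_j$ gives a smoothable nodal
threefold. A \emph{Clemens--Friedman threefold} is a sufficiently small
smoothing $X$ of it. It has trivial canonical bundle and $b_2(X)=0$.

\begin{proof}[Proof of Theorem \ref{intro threefold}]
Suppose that the threefold $X$ contains no divisor. Then its only
subvariety of dimension at least two is $X$ itself. Conditions (A) and (B)
hold with $W=\emptyset$, so Theorem \ref{main} applies.

By \cite{fly12}, a Clemens--Friedman threefold carries a Hermitian form
$\omega$ with $d(\omega^2)=0$. A divisor $D$ would satisfy
$\int_D\omega^2>0$, which is impossible as $b_4=b_2=0$.
\end{proof}

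\begin{rmk}
In this case the stability condition is explicit. The objects $S_P$ are
the shifts $F[1]$ of the nonzero reflexive sheaves $F$ which have no
nonzero subsheaf of smaller rank. The heart is generated by these and by
the sheaves of dimension at most one. The central charge is determined by
\[
Z_X(\cO_x)=-1, \qquad Z_X(\cO_C)=-\chi(\cO_C)+i, \qquad
Z_X(F[1])=\chi(F)+i,
\]
where $C$ runs over the irreducible reduced curves. Thus a curve has
positive imaginary part even when it is homologous to zero.
\end{rmk}

\subsection{Bimeromorphic models}

\begin{proof}[Proof of Theorem \ref{intro kahler}]
Let $X$ be a compact K\"ahler manifold bimeromorphic to $Y$. Resolve the
map $X \dashrightarrow Y$ by a sequence of blow-ups $X' \to X$. The fibers
of $X' \to X$ are connected and projective. Since $Y$ contains no curve,
each fiber is mapped to a point of $Y$. Hence we obtain a bimeromorphic
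morphism $f \colon X \to Y$.

The locus $\Sigma \subset Y$ over which $f$ is not an isomorphism is a
proper analytic subset, so it is finite. Put $W=f^{-1}(\Sigma)$. The
subvarieties of $X$ not contained in $W$ are $X$ and the points of
$X \setminus W$. Thus (A) and (B) hold. By Theorem \ref{main}, it remains
to find a line bundle on $X$ which is ample on $W$.

Let $V$ be a disjoint union of neighborhoods of the points of $\Sigma$,
each a quotient of a ball by a finite linear group. Put $U=f^{-1}(V)$.
Then $H^2(U \setminus W,\bR)=H^2(V \setminus \Sigma,\bR)=0$. Therefore
\[
H_{2n-2}(W,\bR) \cong H^2(U,U \setminus W;\bR) \to H^2(U,\bR)
\]
is surjective. In other words, $H^2(U,\bR)$ is spanned by the classes of
the prime divisors $E_j \subset W$.

Let $\omega$ be a K\"ahler class on $X$, and write
$\omega|_U=\sum_j a_j[E_j]|_U$. For rational numbers $a_j'$ close to
$a_j$, the class $\omega+\sum_j(a_j'-a_j)[E_j]$ is still K\"ahler.
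Choose $k>0$ such that all $ka_j'$ are integers, and put
$L=\cO_X(\sum_j ka_j'E_j)$. On $U$, the class $c_1(L)$ is the restriction
of a K\"ahler class. So $L^{\dim Z} \cdot Z>0$ for every subvariety
$Z \subset W$.

By Hironaka's Chow lemma, the fibers of $f$ are Moishezon. The
Nakai--Moishezon criterion for such spaces (\cite[Theorem 3.11]{kol90})
now shows that $L|_W$ is ample.
\end{proof}

\begin{cor}
A compact K\"ahler manifold admits a geometric stability condition if it
is bimeromorphic to one of the following:
\begin{enumerate}
\item a quotient $T/G$, where $T$ is a non-algebraic complex torus of
dimension at least three with no nonzero proper subtorus, and $G$ is a
finite group of automorphisms;
\item a very general deformation of the Hilbert scheme of $m \geq 2$
points on a K3 surface.
\end{enumerate}
\end{cor}
\begin{proof}
In case (1), a proper subvariety of $T$ of positive dimension would be of
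general type by \cite[Theorem 10.9]{uen75}, and it would generate $T$.
Then $T$ would be algebraic. So neither $T$ nor $T/G$ has such a
subvariety. In case (2), the same property is proved in \cite{ver98}.
In both cases Theorem \ref{intro kahler} applies.
\end{proof}

\end{document}
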